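\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\jj}{\mathbf{j}}

\title[Failure of Whitney approximation for real-valued functions]{Failure of Whitney's approximation theorem for real-valued functions on a subspace of $L^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Key words:} Whitney approximation, approximation of derivatives, separating polynomial, weighted space, finite rank map, functional input neural network}
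\thanks{\textit{MSC2020 Subject Classification:} 41A65, 46B20, 46G05, 46T20, 58C20}

\begin{document}

\begin{abstract}
We construct a closed subspace $X$ of $L^4([0,1])$ with an unconditional basis and a \emph{real-valued} $C^4$-function on $X$ that cannot be approximated together with its first four derivatives by $C^5$-functions on any ball. As $X$ has a separating polynomial, this gives a negative answer to the question of Azagra, Fry, and Keener whether Whitney's approximation theorem holds on every such space. We start from an infinitely wide neural network whose neurons are cut off by a weight, so that its third derivative is Lipschitz. By using maps of locally finite rank, we approximate this network by $C^4$-functions with bounded fourth derivative. We then prove that no such approximation is possible once the fourth derivative has to be locally uniformly continuous.
\end{abstract}

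\maketitle
\tableofcontents

\section{Introduction}

An approximation of a function is often useful only if it also reproduces the derivatives. On Euclidean spaces this causes no difficulty. By a theorem of H.~Whitney \cite{whitney34}, for every $f \in C^k(\R^d)$ and every continuous $\varepsilon: \R^d \to (0,\infty)$ there is a real-analytic function $g$ with
\begin{equation}\label{eq:fine}
\Vert D^l f(x) - D^l g(x) \Vert \leq \varepsilon(x) \qquad \text{for all } x \text{ and } l = 0,\ldots,k.
\end{equation}
In infinite dimensions, one may restore compactness by measuring the error differently. This is the approach of P.~Schmocker and J.~Teichmann \cite{st26}, who prove a Nachbin theorem for weights with compact sublevel sets and deduce that the functional input neural networks of \cite{cst23} approximate maps together with their directional derivatives. In this paper, we keep the requirement \eqref{eq:fine} and ask whether it can be met on a Banach space.

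The natural domains are the Banach spaces with a \emph{separating polynomial}, i.e., a continuous polynomial that vanishes at the origin and is bounded away from zero on the unit sphere. For separable spaces of this kind, J.~Kurzweil \cite{kurzweil54} settled the case $k=0$. N.~Moulis \cite{moulis71} obtained smooth approximants for $k=1$ on $c_0$ and $\ell^{2m}$, which was generalized in \cite{afgjl05,hj10}. On the separable Hilbert space she also treated every $k$, but under the stronger assumption $f \in C^{2k-1}$. D.~Azagra, R.~Fry, and L.~Keener then asked in \cite[Question two, p.~125]{afk12} whether every $C^k$-function on a Banach space with a separating polynomial admits real-analytic approximants satisfying \eqref{eq:fine}. Recently, Z.~Wang \cite{wang26} gave a positive answer for $k=1$ on large classes of spaces, which covers all real-valued functions in the separable case.

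Our aim is to show that the answer to this question is negative, even for real-valued functions on a separable space with an unconditional basis. We construct such a space $X \subseteq L^4([0,1])$, a function $f \in C^4_b(X)$, and a constant $c>0$ with
\[
\max_{l=0,\ldots,4} \, \sup_{\Vert x \Vert < 1} \Vert D^l f(x) - D^l g(x) \Vert \geq c \qquad \text{for every $C^5$-function $g$ on the unit ball}
\]
(see Theorem~\ref{thm:main}). In fact, a generic function in $C^4_b(X)$ cannot be approximated on any open set. The example is of order $k=4$, and we make no claim about real-valued functions on Hilbert spaces.

The construction has two steps, which resemble those by which derivatives are controlled in \cite[Section~3]{st26}. The first is to dominate products of directional derivatives by a weight and to cut off outside its sublevel sets. We apply it neuron by neuron to an infinitely wide network $F$, and let the weight define the norm of $X$. This makes $D^3F$ Lipschitz. The second is to compose with finite rank operators that have uniform bounds, and then to approximate in finite dimensions. As balls are not compact in our topology, we use not linear operators, as in \cite{st26}, but the non-linear maps of locally finite rank from \cite{moulis71,afgjl05}. Combined with an extrapolation and an iteration, they turn $F$ into a $C^4$-function.

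Obstructions to approximation by \emph{uniformly} smooth maps were found by J.C.~Wells \cite{wells73}, A.S.~Nemirovski and S.M.~Semenov \cite{ns73}, and I.G.~Tsar'kov \cite{tsarkov05}. From this line of work we take the idea of testing finite differences in high-dimensional subspaces. Such tests alone say nothing about \eqref{eq:fine}, because the fifth derivative of $g$ is bounded only on small balls whose radii we do not control. Our main step is therefore to find an identity for the third derivatives of $g$ that passes from small balls to large balls, using no uniform bound beyond the fourth derivative. The network $F$ violates this identity.

We proceed in four steps. Section~\ref{sec:space} introduces the space $X$ and the network $F$. Section~\ref{sec:reg} contains the regularization theorem, and Section~\ref{sec:obstruction} shows that $F$ has no smoother approximants. The two results are combined in Section~\ref{sec:main}. A random construction is postponed to Appendix~\ref{app:frames}.

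\subsection{Notation}

All spaces are real, all derivatives are Fr\'echet derivatives, and multilinear maps carry the operator norm. We write $B^X_r(x)$ for the open ball in a Banach space $X$, and $B^X_r := B^X_r(0)$. For $U \subseteq X$ open, $C^k(U)$ consists of real-valued functions, and $C^k_b(U)$ is the Banach space of those with finite norm $\Vert f \Vert_{C^k(U)} := \max_{l \leq k} \sup_{x \in U} \Vert D^l f(x) \Vert$. We write $f \in C^{k,+}_{loc}(U)$ if $f \in C^k(U)$ and every point has a neighborhood on which $D^k f$ is uniformly continuous. Note that $C^{k+1}(U) \subseteq C^{k,+}_{loc}(U)$.

We fix a smooth function $\chi: \R \to [0,1]$ with $\chi = 1$ on $(-\infty,1/2]$ and $\chi = 0$ on $[1,\infty)$. Constants $C$ may change from line to line, and they are absolute unless stated otherwise.

\subsection{Calculus with Lipschitz derivatives}

For $k \in \N$, an open convex set $U$, and $f \in C^{k-1}(U)$, let $[f]_{k,U}$ be the Lipschitz constant of $D^{k-1} f$ on $U$, and let $[f]_k := [f]_{k,X}$. We denote by $C^{k-1,1}_b(X)$ the set of $f \in C^{k-1}_b(X)$ with $[f]_k < \infty$. If $D^{k-1}f$ is locally Lipschitz, we write $f \in C^{k-1,1}_{loc}$ and put
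\[
\Vert D^k f(x) \Vert := \inf_{r>0} \, [f]_{k,B^X_r(x)}.
\]
For $C^k$-functions this has its usual meaning, and $[f]_{k,U} = \sup_{x \in U} \Vert D^k f(x) \Vert$ in general. The estimates given by the Leibniz rule and the Fa\`a di Bruno formula remain valid at order $k$, as one sees by taking local Lipschitz constants in the formulas of order $k-1$.

\begin{lemma}\label{lem:limit}
Let $U$ be open and convex, and let $(f_\iota)_\iota \subseteq C^k_b(U)$ be a net with $\Vert f_\iota \Vert_{C^k(U)} \leq K$ that converges pointwise to $f$. Then $f \in C^{k-1}(U)$, $[f]_{k,U} \leq K$, and all directional derivatives of order at most $k-1$ converge pointwise.
\end{lemma}
\begin{proof}
For $l \leq k-2$, a unit vector $h$, and small $t$, Taylor's formula gives
\[
\Vert D^l f_\iota(x+th) - D^l f_\iota(x) - t D^{l+1} f_\iota(x)[h,\cdot] \Vert \leq K t^2/2.
\]
Hence, if the directional derivatives of order $l$ converge, those of order $l+1$ form Cauchy nets. The inequality passes to the limit and identifies the limits as derivatives of $f$. The Lipschitz bound at order $k-1$ passes to the limit as well.
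\end{proof}

\section{A weighted space and a differentiable network}\label{sec:space}

In this section, we first choose the hidden layer maps of the network. We then introduce a weight that dominates their squares, and use it to define both the space and the cutoffs.

\subsection{Hidden layer maps}

We need the following form of the classical random embedding of $\ell^2_n$ into $\ell^4_{n^2}$ (cf.~\cite{bdgjn77}). It is proved in Appendix~\ref{app:frames}.

\begin{lemma}\label{lem:frames}
There is a constant $C_0$ such that for every $n \in \N$ there exist $\xi_1,\ldots,\xi_{n^2} \in \{-1,1\}^n$ with the following property. For every unit vector $h \in \R^n$ there are numbers $G_c \geq 1$ and $P_c \geq 0$ with
\[
\vert \langle \xi_c,h \rangle \vert \leq G_c + P_c, \qquad \sum_{c=1}^{n^2} G_c^6 \leq C_0 n^2, \qquad \sum_{c=1}^{n^2} P_c^2 \leq C_0 n.
\]
\end{lemma}

For every \emph{level} $j \in \N$, put $n_j := 4^j$ and $\Omega_j := \{1,\ldots,2^j\} \times \{1,\ldots,n_j^2\}$. Let $H$ be the Hilbert sum of the \emph{blocks} $H_{j,\beta} := \R^{n_j}$, where $j \in \N$ and $\beta = 1,\ldots,2^j$. For $\omega_j = (\beta_j,c_j) \in \Omega_j$, let $\xi(\omega_j) \in H_{j,\beta_j}$ be the $c_j$-th vector of Lemma~\ref{lem:frames} with $n = n_j$. Thus $\Vert \xi(\omega_j) \Vert^2 = n_j$. The neurons are indexed by the countable set
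\[
\Omega := \bigcup_{D \in \N} \Omega_1 \times \cdots \times \Omega_D,
\]
and the hidden layer map of $\omega = (\omega_1,\ldots,\omega_D)$ is $\langle \xi_\omega,\cdot \rangle$, where $\xi_\omega := \sum_{j=1}^D \xi(\omega_j)$.

\subsection{The weighted space}

Let $E$ be the Hilbert space of families $y = (y_0,(y_j)_j,(y_{ij})_{i<j})$, consisting of $y_0 \in \R$, $y_j: \Omega_j \to \R$, and $y_{ij}: \{1,\ldots,2^i\} \times \Omega_j \to \R$, for which
\[
\Vert y \Vert_E^2 := y_0^2 + \sum_{j=1}^\infty \frac{1}{n_j^2} \Big( \Vert y_j \Vert_{\ell^2}^2 + \sum_{i=1}^{j-1} \Vert y_{ij} \Vert_{\ell^2}^2 \Big) < \infty.
\]
For $\omega = (\omega_1,\ldots,\omega_D) \in \Omega$, we define $\kappa_\omega \in E$ by
\[
\langle \kappa_\omega,y \rangle := y_0 + \sum_{1 \leq j \leq D} y_j(\omega_j) + \sum_{1 \leq i<j \leq D} y_{ij}(\beta_i,\omega_j).
\]
In the canonical orthonormal basis of $E$, the coordinates of $\kappa_\omega$ corresponding to these terms are $1$, $n_j$, and $n_j$, respectively, and all others vanish. In particular, $\langle \kappa_\omega,\kappa_{\omega'} \rangle \geq 0$.

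\begin{definition}\label{def:X}
Let $Z$ be the completion of the finitely supported families $v \in \R^\Omega$ under
\[
\Vert v \Vert_Z := \Big\Vert \sum_{\omega \in \Omega} v_\omega^2 \kappa_\omega \Big\Vert_E^{1/2},
\]
with unit vectors $(e_\omega)_{\omega \in \Omega}$. We put $X := H \oplus Z$ with $\Vert (x,v) \Vert^4 := \Vert x \Vert_H^4 + \Vert v \Vert_Z^4$.
\end{definition}

The norm of $Z$ is given by partitions and weights, in the spirit of \cite{at03}.

\begin{lemma}\label{lem:X}
The space $X$ has a $1$-unconditional basis and is isometric to a closed subspace of $L^4([0,1])$. In particular, $\Vert \cdot \Vert^4$ is a separating polynomial on $X$.
\end{lemma}
\begin{proof}
If $\kappa_\omega(\iota) \geq 0$ are the coordinates of $\kappa_\omega$, then $\Vert v \Vert_Z^4 = \sum_\iota \big( \sum_\omega \kappa_\omega(\iota) v_\omega^2 \big)^2$. Thus $\Vert \cdot \Vert_Z$ is monotone in each $\vert v_\omega \vert$ and is induced by a linear injection into $\ell^4(\ell^2)$. Hence $X$ is a subspace of $\ell^4(\ell^2)$, which embeds isometrically into $L^4([0,1])$ by means of Gaussian variables on disjoint intervals.
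\end{proof}

It follows that $x \mapsto \chi(\Vert x \Vert^4/r^4)$ is smooth on $X$, with $l$-th derivative bounded by $C_l r^{-l}$.

We define the \emph{weight} of a finitely supported probability measure $\gamma$ on $\Omega$ as
\[
\psi(\gamma) := \Big\Vert \sum_\omega \gamma(\omega) \kappa_\omega \Big\Vert_E = \Vert \sqrt{\gamma} \Vert_Z^2.
\]

\begin{lemma}\label{lem:product}
Let $\gamma = \gamma_1 \otimes \cdots \otimes \gamma_D$ be a product of probability measures, where $\gamma_j$ is uniform on $\Omega_j$ except possibly at the levels $j_1 < \ldots < j_d$. Then
\[
\psi(\gamma)^2 \leq d+3 + \sum_{i=1}^d (i+1) \, u(\gamma_{j_i}), \qquad \text{where} \quad u(\gamma_j) := n_j^2 \sum_{\omega_j \in \Omega_j} \gamma_j(\omega_j)^2.
\]
\end{lemma}
\begin{proof}
Let $b_i \leq 1$ be the sum of the squared $\gamma_i$-probabilities of the $2^i$ blocks. By the definition of $\kappa_\omega$, we have $\psi(\gamma)^2 = 1 + \sum_j u(\gamma_j) \big( 1 + \sum_{i<j} b_i \big)$. The claim follows since $u(\gamma_j) = b_j = 2^{-j}$ whenever $\gamma_j$ is uniform.
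\end{proof}

The factor in front of $u(\gamma_{j_i})$ counts only the \emph{preceding} non-uniform levels, which will be essential in Section~\ref{sec:obstruction}. Nevertheless, the weight dominates the hidden layer maps.

\begin{lemma}\label{lem:dom}
For every $h \in H$ with $\Vert h \Vert \leq 1$ there is some $y \in E$ with $\Vert y \Vert_E \leq C$ such that $\langle \xi_\omega,h \rangle^2 \leq \langle \kappa_\omega,y \rangle$ for all $\omega \in \Omega$.
\end{lemma}
\begin{proof}
Let $a_j(\beta)$ be the norm of the component of $h$ in $H_{j,\beta}$, so that $\sum_{j,\beta} a_j(\beta)^2 \leq 1$. Applying Lemma~\ref{lem:frames} in each block, we obtain functions $G_j \geq 1$ and $P_j \geq 0$ on $\Omega_j$ with
\[
\vert \langle \xi(\omega_j),h \rangle \vert \leq a_j(\beta_j) \big( G_j(\omega_j) + P_j(\omega_j) \big).
\]
Fix $\omega = (\omega_1,\ldots,\omega_D)$ and omit the arguments. Put $S_j := a_1 + \ldots + a_j$ and $\Sigma := \sum_j a_j S_j G_j^3$. Then $S_D^2 \leq 2 \sum_j a_j S_j \leq 2\Sigma$. Moreover, $\sum_j a_j S_j^{-1/2} \leq 2 S_D^{1/2}$, where terms with $a_j = 0$ are left out. H\"older's inequality therefore yields
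\[
\sum_j a_j G_j \leq \Sigma^{1/3} \Big( \sum_j a_j S_j^{-1/2} \Big)^{2/3} \leq 2 \Sigma^{1/2}.
\]
Next, since $a_i P_i \leq (C_0 n_i)^{1/2}$ and $n_i = 4^i$, we have
\[
\Big( \sum_j a_j P_j \Big)^2 \leq 2 \sum_j a_j P_j \sum_{i \leq j} a_i P_i \leq C \sum_j n_j^{1/2} a_j P_j.
\]
Hence the required inequality holds with $y_0 := 0$ and
\begin{align*}
y_j(\beta,c) & := C \big( a_j(\beta)^2 G_j(\beta,c)^3 + n_j^{1/2} a_j(\beta) P_j(\beta,c) \big), \\
y_{ij}(\beta',(\beta,c)) & := C a_i(\beta') a_j(\beta) G_j(\beta,c)^3.
\end{align*}
The two sums in Lemma~\ref{lem:frames} show that $\Vert y \Vert_E \leq C$.
\end{proof}

\subsection{The network}

For $\omega \in \Omega$, consider the continuous non-negative quadratic form $\rho_\omega(v) := \sum_{\omega'} \langle \kappa_\omega,\kappa_{\omega'} \rangle v_{\omega'}^2$ on $Z$. We define
\begin{equation}\label{eq:F}
X \ni (x,v) \quad \mapsto \quad F(x,v) := \sum_{\omega \in \Omega} v_\omega^2 \, \chi(\rho_\omega(v)) \cos \langle \xi_\omega,x \rangle \in \R.
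\end{equation}
The series converges because $\sum_\omega v_\omega^2 \leq \Vert v \Vert_Z^2$. Thus $F$ is a network with input $x$ whose readouts depend on the second variable $v$.

\begin{proposition}\label{prop:F}
We have $F \in C^3(X)$ and $[F]_4 < \infty$.
\end{proposition}
\begin{proof}
Let $F_I$ be the partial sum over a finite set $I \subseteq \Omega$, which is smooth. Fix $(x,v) \in X$ and a unit vector $(h,u) \in X$, and put $b_\omega^2 := \langle \xi_\omega,h \rangle^2 + \rho_\omega(u)$ with $b_\omega \geq 0$. By Lemma~\ref{lem:dom} and the definition of $\rho_\omega$, there is some $y \in E$ with $\Vert y \Vert_E \leq C$ and $b_\omega^2 \leq \langle \kappa_\omega,y \rangle$ for all $\omega$.

For $l \leq 4$, the $l$-th derivative of $t \mapsto \chi(\rho_\omega(v+tu)) \cos \langle \xi_\omega,x+th \rangle$ at $t=0$ vanishes unless $\rho_\omega(v) \leq 1$. In the latter case, it is bounded by $C b_\omega^l$ due to the Cauchy-Schwarz inequality for $\rho_\omega$. With $I' := \{ \omega \in I: \rho_\omega(v) \leq 1 \}$, the Leibniz rule gives
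\begin{align*}
\big\vert D^4 F_I(x,v)[(h,u)^4] \big\vert & \leq C \sum_{\omega \in I'} \big( v_\omega^2 b_\omega^4 + \vert v_\omega u_\omega \vert b_\omega^3 + u_\omega^2 b_\omega^2 \big) \\
& \leq C \sum_{\omega \in I'} v_\omega^2 \langle \kappa_\omega,y \rangle^2 + C \sum_{\omega \in \Omega} u_\omega^2 \langle \kappa_\omega,y \rangle.
\end{align*}
The last sum is at most $\Vert u \Vert_Z^2 \Vert y \Vert_E$. For the other one, we use the Schur test. With $t_\omega := \langle \kappa_\omega,y \rangle$, the inequalities $\langle \kappa_\omega,\kappa_{\omega'} \rangle \geq 0$ and $2 t_\omega t_{\omega'} \leq t_\omega^2 + t_{\omega'}^2$ imply
\[
\Big\Vert \sum_{\omega \in I'} v_\omega^2 t_\omega \kappa_\omega \Big\Vert_E^2 \leq \sum_{\omega \in I'} v_\omega^2 t_\omega^2 \rho_\omega(v) \leq \sum_{\omega \in I'} v_\omega^2 t_\omega^2 = \Big\langle \sum_{\omega \in I'} v_\omega^2 t_\omega \kappa_\omega, y \Big\rangle,
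\]
whence $\sum_{\omega \in I'} v_\omega^2 t_\omega^2 \leq \Vert y \Vert_E^2$. By polarization, $\Vert D^4 F_I \Vert \leq C$ on $X$.

The Taylor polynomial of $F_I$ of order three at the origin is $\sum_{\omega \in I} v_\omega^2$. Hence the $F_I$ are bounded in $C^4_b$ on every ball. Lemma~\ref{lem:limit} shows that $F \in C^3(X)$, and the bound $[F_I]_4 \leq C$ passes to the limit.
\end{proof}

\section{Regularization by maps of locally finite rank}\label{sec:reg}

We now show that a function with Lipschitz derivative of order $k-1$ can be approximated by $C^k$-functions with bounded $k$-th derivative. We use only the properties of $X$ stated in Lemma~\ref{lem:X}. In this section, constants may depend on $k \in \N$.

\subsection{Oscillation of the top derivative}

For $f \in C^{k-1,1}_{loc}(X)$ and $x \in X$, we define
\[
\osc(f,x) := \inf\big\{ [f-\varphi]_{k,B^X_r(x)}: r>0, \ \varphi \in C^\infty(X) \big\}.
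\]
This is a seminorm in $f$ that depends only on the germ of $f$ at $x$.

\begin{lemma}\label{lem:osc}
Let $f \in C^{k-1,1}_{loc}(X)$.
\begin{enumerate}
\item If $\phi$ is smooth, then $\osc(\phi f,x) \leq \vert \phi(x) \vert \osc(f,x)$.
\item If $\osc(f,x) = 0$ for all $x \in X$, then $f \in C^k(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), it suffices to consider $\phi(x) = 0$. Let $\varphi$ be the Taylor polynomial of $f$ of order $k-1$ at $x$. On $B^X_r(x)$ we have $\Vert D^l(f-\varphi) \Vert = O(r^{k-l})$ for $l \leq k$, and $\phi = O(r)$. Thus $[\phi f - \phi \varphi]_{k,B^X_r(x)} = O(r)$.

For (ii), fix $x$. For every $\eta > 0$ there is a bounded linear map $L_\eta$ such that $D^{k-1} f - L_\eta$ is $\eta$-Lipschitz near $x$. Since $\Vert L_\eta - L_{\eta'} \Vert \leq \eta + \eta'$, these maps converge as $\eta \to 0$, and their limit is the derivative of $D^{k-1} f$ at $x$. Hence $D^k f$ exists everywhere. It is continuous at $x$ because $\Vert D^k f - L_\eta \Vert \leq \eta$ near $x$.
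\end{proof}

\begin{lemma}\label{lem:step}
There is a constant $C_1$, and for every $\lambda \in (0,1)$ a constant $C_\lambda$, such that for every $u \in C^{k-1,1}_b(X)$ and $\eta > 0$ there is some $\widetilde{u} \in C^{k-1,1}_b(X)$ with
\[
\Vert \widetilde{u} - u \Vert_{C^{k-1}(X)} \leq \eta, \qquad [\widetilde{u}-u]_k \leq C_\lambda [u]_k, \qquad \sup_{x \in X} \osc(\widetilde{u},x) \leq C_1 \lambda [u]_k.
\]
\end{lemma}
\begin{proof}
Let $(e_n)_{n \in \N}$ be a normalized $1$-unconditional basis of $X$, and let $Q_N x := \sum_{n>N} x_n e_n$.

First, we mollify along the basis. Let $(\zeta_n)_n$ be independent random variables with a common smooth density supported in $[-1,1]$. We put $u_1(x) := \E\, u(x + \sum_n \sigma_n \zeta_n e_n)$, where $\sigma_n > 0$. Then $[u_1]_k \leq [u]_k$, and $\Vert u_1 - u \Vert_{C^{k-1}(X)} \leq \eta/2$ if $\sum_n \sigma_n$ is small. By moving a derivative onto the density of $\zeta_n$, we see that
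\begin{equation}\label{eq:partial}
\partial_n u_1 := D u_1(\cdot)[e_n] \in C^{k-1,1}_b(X) \qquad \text{for every } n \in \N.
\end{equation}

Next, we introduce the maps of locally finite rank. For $\delta \in (0,1)$, put
\[
\chi_n(x) := \chi\big( \Vert Q_{n-1} x \Vert^4/\delta^4 \big), \qquad R(x) := \sum_{n=1}^\infty \chi_n(x) x_n e_n, \qquad T(x) := x - R(x).
\]
On the open set $\{ \Vert Q_N x \Vert < \delta/2 \}$ we have $\chi_n = 1$ for $n > N$. Hence $T$ is smooth and locally takes values in the span of finitely many $e_n$. If $n_0$ is the least index with $\Vert Q_{n_0-1} x \Vert \leq \delta$, then $\chi_n$ vanishes near $x$ for $n < n_0$, so that
\[
D^l R(x)[h^l] = \sum_{n \geq n_0} \big( D^l \chi_n(x)[h^l] \, x_n + l \, D^{l-1} \chi_n(x)[h^{l-1}] \, h_n \big) e_n.
\]
By unconditionality, it follows that
\begin{equation}\label{eq:R}
\Vert R(x) \Vert \leq \delta, \qquad \Vert D^l R(x) \Vert + \Vert D^l T(x) \Vert \leq C \delta^{1-l} \quad \text{for } l = 1,\ldots,k.
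\end{equation}

Now, we extrapolate. Lagrange's formula gives numbers $c_0,\ldots,c_{k-1}$ with $\vert c_a \vert \leq C \lambda^{1-k}$ such that $\sum_a c_a \pi(a\lambda) = \pi(1)$ for all polynomials $\pi$ of degree less than $k$. We define
\[
\widetilde{u}(x) := \sum_{a=0}^{k-1} c_a u_1\big( T(x) + a \lambda R(x) \big).
\]
Then $\widetilde{u} - u_1 = \Theta \circ (T,R)$, where $\Theta(y,z) := \sum_a c_a u_1(y+a\lambda z) - u_1(y+z)$. By the choice of $c_a$, all derivatives of $\Theta$ of order less than $k$ vanish on $\{z=0\}$. Thus $\Vert D^l \Theta(y,z) \Vert \leq C_\lambda [u]_k \Vert z \Vert^{k-l}$ for $l \leq k$. The Fa\`a di Bruno formula and \eqref{eq:R} then imply
\[
\Vert D^l(\widetilde{u} - u_1) \Vert \leq C_\lambda [u]_k \delta^{k-l}, \qquad l = 0,\ldots,k.
\]
For small $\delta$, this proves the first two assertions.

Finally, fix $x_0 \in X$ and $a$, and choose $N$ such that $Q_N T = 0$ near $x_0$. On this neighborhood,
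\[
T(x) + a \lambda R(x) = y_0 + a \lambda Q_N x + \phi(x), \qquad \phi(x) = \sum_{n=1}^N \phi_n(x) e_n,
\]
with a constant vector $y_0$ and smooth functions $\phi_n$ vanishing at $x_0$. Therefore
\[
u_1\big( T(x) + a \lambda R(x) \big) = u_1(y_0 + a \lambda Q_N x) + \sum_{n=1}^N \phi_n(x) \int_0^1 \partial_n u_1\big( y_0 + a \lambda Q_N x + t \phi(x) \big) dt.
\]
By \eqref{eq:partial} and Lemma~\ref{lem:osc}~(i), the sum has zero oscillation at $x_0$. The first term has oscillation at most $(a\lambda)^k [u]_k$. Since $\sum_a \vert c_a \vert (a\lambda)^k \leq C_1 \lambda$, the third assertion follows.
\end{proof}

\subsection{The regularization theorem}

After localization, the cost of Lemma~\ref{lem:step} is proportional to the oscillation that it reduces. This allows us to iterate it.

\begin{theorem}[Regularization]\label{thm:reg}
Let $f \in C^{k-1}(X)$ satisfy $[f]_k < \infty$. Then for every $\eta > 0$ there is some $g \in C^k(X)$ with $\Vert g-f \Vert_{C^{k-1}(X)} \leq \eta$ and $\sup_{x \in X} \Vert D^k g(x) \Vert \leq C [f]_k$.
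\end{theorem}
\begin{proof}
We first prove the following claim. If $\osc(f,x) < b$ for all $x$, then for every $\eta' > 0$ there is a function $f'$ with
\begin{equation}\label{eq:claim}
\Vert f'-f \Vert_{C^{k-1}(X)} \leq \eta', \qquad [f'-f]_k \leq Cb, \qquad \osc(f',x) < b/2 \quad \text{for all } x.
\end{equation}
For each $x_0$, choose $r > 0$ and a smooth $\varphi$ with $[f-\varphi]_{k,B^X_{2r}(x_0)} < b$. After adding a polynomial of degree less than $k$ to $\varphi$, the derivatives of $f-\varphi$ of order less than $k$ vanish at $x_0$. Then $u := \chi(\Vert \cdot - x_0 \Vert^4/r^4) (f-\varphi)$ belongs to $C^{k-1,1}_b(X)$, satisfies $[u]_k \leq C_2 b$, and $f = \varphi + u$ on $B^X_{r/2}(x_0)$.

By separability, there are countably many such data $(x_i,r_i,\varphi_i,u_i)$ for which the balls $B^X_{r_i/8}(x_i)$ cover $X$. Put $\theta_i := \chi(4^4 \Vert \cdot - x_i \Vert^4/r_i^4)$ and $\phi_i := \theta_i \prod_{l<i} (1-\theta_l)$. This is a locally finite smooth partition of unity, where $\phi_i \in C^k_b(X)$ vanishes outside $B^X_{r_i/4}(x_i)$. Fix $\lambda$ with $C_1 C_2 \lambda \leq 1/4$, apply Lemma~\ref{lem:step} to $u_i$ with error $\eta_i$, and define
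\[
f' := f + \sum_i \phi_i (\widetilde{u}_i - u_i) = \sum_i \phi_i (\varphi_i + \widetilde{u}_i).
\]
With $\sigma := \sum_i \eta_i \Vert \phi_i \Vert_{C^k(X)}$, the Leibniz rule gives $\Vert f'-f \Vert_{C^{k-1}(X)} \leq C\sigma$ and $[f'-f]_k \leq C_\lambda C_2 b + C \sigma$. Moreover, $\osc(f',x) \leq b/4$ by Lemma~\ref{lem:osc}~(i). Choosing the $\eta_i$ small enough, we obtain \eqref{eq:claim}.

We may assume that $[f]_k > 0$. Starting from $f_0 := f$, we apply the claim successively with $b = 2^{1-n} [f]_k$ and $\eta' = 2^{-n-1} \eta$, $n = 0,1,\ldots$, to obtain $f_{n+1}$ from $f_n$. The limit $g$ satisfies $\Vert g-f \Vert_{C^{k-1}(X)} \leq \eta$ and $[g-f_n]_k \leq C 2^{-n} [f]_k$. Hence $\osc(g,x) \leq \osc(f_n,x) + [g-f_n]_k \to 0$, and $g \in C^k(X)$ by Lemma~\ref{lem:osc}~(ii).
\end{proof}

\section{Non-approximability of the network}\label{sec:obstruction}

Throughout this section, we fix $g \in C^{4,+}_{loc}(B^X_1)$ with $K := \Vert g \Vert_{C^4(B^X_1)} < \infty$. For $x \in B^H_1$, $\omega \in \Omega$, and a finitely supported probability measure $\gamma$ on $\Omega$, we put
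\[
\m(x,\omega) := \tfrac{1}{2} D^2 g(x,0)[e_\omega,e_\omega], \qquad \m(x,\gamma) := \sum_\omega \gamma(\omega) \m(x,\omega).
\]
If $v := \sum_\omega \pm \sqrt{\gamma(\omega)} \, e_\omega$ with independent symmetric signs, then $\m(x,\gamma) = \frac{1}{2} \E\, D^2 g(x,0)[v,v]$ and $\Vert v \Vert_Z^2 = \psi(\gamma)$. Hence the derivatives with respect to $x$ satisfy
\begin{align}
\Vert D^l \m(x,\gamma) \Vert & \leq \Vert D^{l+2} g(x,0) \Vert \, \psi(\gamma), \qquad l = 0,1,2, \label{eq:m1} \\
\Vert D^2 \m(x,\gamma) - D^2 \m(x',\gamma) \Vert & \leq \Vert D^4 g(x,0) - D^4 g(x',0) \Vert \, \psi(\gamma). \label{eq:m2}
\end{align}

\subsection{Asymptotic averages}

We evaluate $\m$ at random neurons and at random points on which the hidden layer map takes prescribed values. Let $(\omega_j,\theta_j,\tau_j)$, $j \in \N$, be independent triples. Here $\omega_j = (\beta_j,c_j)$ is uniform on $\Omega_j$, the vector $\theta_j$ is conditionally uniform among the unit vectors of $H_{j,\beta_j}$ orthogonal to $\xi(\omega_j)$, and $\tau_j$ is uniform on $[-1,1]$ and independent of both. For $p^2 < n_j$, we define the unit vector
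\[
w_j(p) := \frac{p}{n_j} \xi(\omega_j) + \Big( 1 - \frac{p^2}{n_j} \Big)^{1/2} \theta_j.
\]
It satisfies $\langle \xi(\omega_j),w_j(p) \rangle = p$ and
\begin{equation}\label{eq:curve}
\Vert w_j^{(l)}(p) \Vert \leq C n_j^{-l/2} \qquad \text{for } l = 1,2,3 \text{ and } p^2 \leq n_j/4.
\end{equation}

A \emph{word} is a finite, possibly empty, sequence $W = (\varepsilon_1,p_1) \cdots (\varepsilon_d,p_d)$ of \emph{letters} in $\R \times \mathbb{Z}$. Concatenation is written as a product. With $\Lambda(p) := 2 e^{(\vert p \vert+1)^2/2}$, we put
\[
\vert W \vert := \Big( \sum_{i=1}^d \varepsilon_i^2 \Big)^{1/2}, \qquad \nu(W) := \Big( 1 + \sum_{i=1}^d i \, \Lambda(p_i) \Big)^{1/2}.
\]
A \emph{state} is a pair $z = (x,\alpha)$ with $x \in B^H_1$ and $\alpha \in \prod_{j \in J} \Omega_j$, where $J \subset \N$ is finite. We denote by $\omega^{\alpha,D} \in \Omega$ the sequence $(\omega_1,\ldots,\omega_D)$ in which $\omega_j$ is replaced by $\alpha_j$ for $j \in J$. Finally, we fix a free ultrafilter on $\N$, along which all limits over levels are taken.

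\begin{definition}\label{def:MA}
For a state $z = (x,\alpha)$ and a word $W$ with $\Vert x \Vert + \vert W \vert < 1$, we put $x_\jj := x + \sum_{i=1}^d \varepsilon_i w_{j_i}(p_i+\tau_{j_i})$ and define
\begin{align*}
M_z(W) & := \lim_{j_1} \cdots \lim_{j_d} \lim_D \E\, \m(x_\jj,\omega^{\alpha,D}), \\
A_z(W) & := \lim_{j_1} \cdots \lim_{j_d} \lim_j \lim_D \E\, D\m(x_\jj,\omega^{\alpha,D})[\xi(\omega_j)/n_j].
\end{align*}
For non-empty words, $\Delta$ denotes the forward difference with step one in the variable $p_1$.
\end{definition}

Only increasing indices $j_1 < \ldots < j_d < j < D$ beyond any given level matter for these limits, and for them $\Vert x_\jj - x \Vert = \vert W \vert$. The proof of the next lemma shows that the expectations are bounded, so that the limits exist.

\begin{lemma}\label{lem:MA}
There is a constant $C_\alpha$, depending only on $\alpha$, such that the following holds whenever $\Vert x \Vert + \vert W \vert + \vert V \vert < 1$.
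\begin{enumerate}
\item\label{it:reg} As a function of $(\varepsilon_1,\ldots,\varepsilon_d)$, the quantity $M_z(W)$ is differentiable, and its gradient is Lipschitz for the Euclidean norm with constant $C_\alpha K \nu(W)$.
\item\label{it:der} If $V = (\varepsilon_1',p_1') \cdots (\varepsilon_q',p_q')$, then at $\varepsilon_1' = \ldots = \varepsilon_q' = 0$ we have
\[
M_z(WV) = M_z(W), \qquad \partial_{\varepsilon_i'} M_z(WV) = p_i' A_z(W).
\]
\item\label{it:tower} We have $A_z(WV) = \lim_{j_1} \cdots \lim_{j_d} \E\, A_{(x_\jj,\alpha')}(V)$, where $\alpha'$ is the extension of $\alpha$ by $\omega_{j_1},\ldots,\omega_{j_d}$.
\item\label{it:head} If $W$ is non-empty, then $\vert \Delta^2 M_z(W) \vert \leq C_\alpha K$.
\item\label{it:local} If $D^4 g$ is uniformly continuous on $B^H_r(x) \times \{0\}$, then $\Delta^3 M_z(W) = \Delta^3 A_z(W) = 0$ for all non-empty $W$ with $\vert W \vert < r$.
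\end{enumerate}
\end{lemma}
\begin{proof}
We begin with the conditional law $\gamma_j$ of $\omega_j$ given $w := w_j(p+\tau_j)$. Let $\sigma$ be the uniform distribution on the unit sphere of the block $H_{j,\beta_j}$, which is determined by $w$. Under $\sigma$, the scalar product with a vector of length $n_j^{1/2}$ has a density $f_j(s)$ proportional to $(1-s^2/n_j)^{(n_j-3)/2}$. This density converges locally uniformly to the standard normal one. Given $\omega_j = (\beta_j,c)$, the $\sigma$-density of $w$ is
\[
\varphi_c(w) := \frac{1_{[p-1,p+1]}}{2 f_j}\big( \langle \xi(\beta_j,c),w \rangle \big),
\]
so that $\varphi_c \leq \Lambda(p)$ for large $j$. Put $\overline{\varphi} := n_j^{-2} \sum_c \varphi_c$. Bayes' formula gives $\gamma_j(\beta_j,c) = \varphi_c/(n_j^2 \overline{\varphi})$, whence
\[
\E\, u(\gamma_j) = \int_{\{\overline{\varphi}>0\}} \frac{n_j^{-2} \sum_c \varphi_c^2}{\overline{\varphi}} \, d\sigma \leq \Lambda(p).
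\]
Given all the vectors $w_{j_i}(p_i+\tau_{j_i})$, the conditional law $\gamma$ of $\omega^{\alpha,D}$ is a product measure that is uniform outside $J \cup \{j_1,\ldots,j_d\}$. Thus, for large $j_1$, Lemma~\ref{lem:product} and Jensen's inequality imply
\begin{equation}\label{eq:psi}
\E\, \psi(\gamma) \leq C_\alpha \nu(W).
\end{equation}

For \ref{it:reg}, we write $\E\, \m(x_\jj,\omega^{\alpha,D}) = \E\, \m(x_\jj,\gamma)$. The measure $\gamma$ depends neither on $x$ nor on the $\varepsilon_i$, and the vectors $w_{j_i}$ are orthonormal. By \eqref{eq:m1} and \eqref{eq:psi}, this expectation and its first two derivatives with respect to $(x,\varepsilon_1,\ldots,\varepsilon_d)$ are bounded by $C_\alpha K \nu(W)$. An iterated limit is a limit along a single ultrafilter, so Lemma~\ref{lem:limit} applies. It yields \ref{it:reg} and shows that first derivatives commute with the limits.

For \ref{it:der}, let $j$ be the level of the $i$-th letter of $V$. At $\varepsilon_1' = \ldots = \varepsilon_q' = 0$, the expectation does not depend on the levels of $V$. Its derivative with respect to $\varepsilon_i'$ is $\E\, D\m(x_\jj,\omega^{\alpha,D})[w_j(p_i'+\tau_j)]$. Integrating over $\theta_j$ and $\tau_j$ replaces the direction by $p_i' \xi(\omega_j)/n_j$, which proves \ref{it:der}. Taking $V = (t,1)$ also shows that the expectations defining $A_z(W)$ are bounded and Lipschitz in $x$, uniformly in the levels.

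For \ref{it:tower}, fix $j_1,\ldots,j_d$ and condition on the triples at these levels. The point $x_\jj$ ranges over a compact set and $\alpha'$ over a finite set. By the uniform Lipschitz bound, the limits defining $A_{(x_\jj,\alpha')}(V)$ are uniform on this range. Hence they commute with the expectation.

For \ref{it:head}, put $n := n_{j_1}$. We now condition on the triple $(\omega_{j_1},\theta_{j_1},\tau_{j_1})$ and on the vectors $w_{j_i}(p_i+\tau_{j_i})$ with $i \geq 2$. The conditional law $\gamma$ of $\omega^{\alpha,D}$ does not depend on $p_1$, and $u(\gamma_{j_1}) = n^2$. As only the non-uniform levels in $J$ precede $j_1$, Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:psihead}
\E\, \psi(\gamma) \leq C_\alpha \big( n + \nu(W) \big).
\end{equation}
For $p \in [p_1-1,p_1+4]$, let $\zeta(p)$ be $\m(x_\jj,\gamma)$ with $p_1+\tau_{j_1}$ replaced by $p$. Then
\[
\zeta'' = \varepsilon_1^2 \, D^2\m[w_{j_1}',w_{j_1}'] + \varepsilon_1 \, D\m[w_{j_1}''].
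\]
By \eqref{eq:m1} and \eqref{eq:curve}, we have $\vert \zeta'' \vert \leq C K \psi(\gamma)/n$. The same bound holds for the second differences of $\zeta$. We take expectations, use \eqref{eq:psihead}, and let $j_1 \to \infty$ to obtain \ref{it:head}.

For \ref{it:local}, let $\varpi$ be the modulus of continuity of $D^4 g$ on $B^H_r(x) \times \{0\}$. By \eqref{eq:m1}--\eqref{eq:curve}, any two values of $\zeta''$ differ by at most
\[
C \, \frac{\psi(\gamma)}{n} \big( \varpi(C n^{-1/2}) + K n^{-1/2} \big).
\]
This also bounds the third differences of $\zeta$, so \eqref{eq:psihead} gives $\Delta^3 M_z(W) = 0$. Applying this to the word $W(t,1)$ and differentiating at $t=0$, we obtain $\Delta^3 A_z(W) = 0$ from \ref{it:der}.
\end{proof}

\subsection{From small balls to large balls}

Of the two identities in Lemma~\ref{lem:MA}~\ref{it:local}, we propagate the second.

\begin{definition}
A ball $B^H_r(x) \subseteq B^H_1$ is \emph{good} if $\Delta^3 A_{(x,\alpha)}(W) = 0$ for every $\alpha$ and every non-empty word $W$ with $\vert W \vert < r$.
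\end{definition}

\begin{proposition}\label{prop:global}
Let $B^H_{2r}(x) \subseteq B^H_1$. If $B^H_{r/2}(x')$ is good for every $x' \in B^H_r(x)$, then $B^H_r(x)$ is good.
\end{proposition}
\begin{proof}
Fix $z = (x,\alpha)$ and a non-empty word $W$ with $\vert W \vert < r$. For words $V$ with $\vert V \vert < r_0 := \min(r/2,r-\vert W \vert)$, we put
\[
\Phi(V) := \Delta^3 M_z(WV), \qquad a(V) := \Delta^3 A_z(WV),
\]
where $\Delta$ acts on the first letter of $W$. We have to show that $a(\emptyset) = 0$. In this proof, $C$ may depend on $K$, $\alpha$, and $W$, but not on $V$. By Lemma~\ref{lem:MA}~\ref{it:head},
\begin{equation}\label{eq:Phi}
\vert \Phi(V) \vert \leq C.
\end{equation}
Let $\Gamma_q(s,p)$ be the word consisting of $q$ copies of the letter $(s/q,p)$, so that $\vert \Gamma_q(s,p) \vert = \vert s \vert q^{-1/2}$. Let $\overline{\nu}(V)$ be the largest of the four values of $\nu(WV)$ that occur in $\Delta^3$. Lemma~\ref{lem:MA}~\ref{it:reg}--\ref{it:der} and Taylor's formula give
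\begin{equation}\label{eq:taylor}
\big\vert \Phi(V \Gamma_q(s,p)) - \Phi(V) - s p \, a(V) \big\vert \leq C \, \overline{\nu}(V \Gamma_q(s,p)) \, \frac{s^2}{q}.
\end{equation}

First, we show that $a(V)$ does not depend on the integers in the letters of $V$. For fixed $V$, we have $\vert \Gamma_q(1,1) \vert \to 0$ and $\overline{\nu}(V \Gamma_q(1,1))/q \to (\Lambda(1)/2)^{1/2}$ as $q \to \infty$. Hence \eqref{eq:Phi} and \eqref{eq:taylor} imply $\vert a(V) \vert \leq C$ for all $V$. Now choose a letter of $V$ and write $V = V'V''$, where $V''$ starts with this letter. We apply Lemma~\ref{lem:MA}~\ref{it:tower} to the words $WV'$ and $V''$. Since $\vert WV' \vert < r$ and $\vert V'' \vert < r/2$, the hypothesis shows that the third difference of $a(V)$ with respect to the integer of the chosen letter vanishes. Thus $a(V)$ is a bounded polynomial in this integer, and therefore constant.

Next, for $\eta \in (0,r_0)$, $l \geq 0$, and $p \in \mathbb{Z}$, we consider the words
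\[
V_l(p) := \Gamma_2(\eta,p) \, \Gamma_4(\eta,p) \cdots \Gamma_{2^l}(\eta,p),
\]
which satisfy $\vert V_l(p) \vert \leq \eta$ and have fewer than $2^{l+1}$ letters. For $l \geq 1$, put
\[
\Xi(s,t) := \Phi\big( V_{l-1}(0) \, \Gamma_{2^l}(s,0) \, \Gamma_{2^l}(t,1) \big),
\]
which is defined near $[0,\eta] \times \{0\}$. This word has $\overline{\nu} \leq C 2^l$, and $(s,t)$ enters its real parameters through $2^{-l/2}$ times an isometry. By Lemma~\ref{lem:MA}~\ref{it:reg}, the gradient of $\Xi$ is therefore $C$-Lipschitz. By Lemma~\ref{lem:MA}~\ref{it:der}, we have $\partial_t \Xi(0,0) = a(V_{l-1}(0))$ and $\partial_t \Xi(\eta,0) = a(V_l(0))$. Summing over $l$ and using the previous step, we conclude that
\begin{equation}\label{eq:drift}
\vert a(V_l(p)) - a(\emptyset) \vert = \vert a(V_l(0)) - a(\emptyset) \vert \leq C l \eta,
\end{equation}
with a constant that is \emph{independent of $p$}.

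Finally, fix $p \in \N$. Since $\overline{\nu}(V_l(p)) \leq C_p 2^l$, the inequality \eqref{eq:taylor} gives
\[
\big\vert \Phi(V_l(p)) - \Phi(V_{l-1}(p)) - \eta p \, a(V_{l-1}(p)) \big\vert \leq C_p \eta^2.
\]
We sum over $l = 1,\ldots,L$ and insert \eqref{eq:Phi} and \eqref{eq:drift} to obtain
\[
p L \eta \, \vert a(\emptyset) \vert \leq C + C p (L\eta)^2 + C_p L \eta^2.
\]
Choosing $\eta := 1/(L\sqrt{p})$ and letting $L \to \infty$ yields $\sqrt{p} \, \vert a(\emptyset) \vert \leq 2C$. As $p$ is arbitrary, $a(\emptyset) = 0$.
\end{proof}

\subsection{Distance to the network}

It remains to observe that the network \eqref{eq:F} violates the identity on a fixed ball.

\begin{theorem}\label{thm:obstruction}
There is an absolute constant $c_0 > 0$ such that every $g \in C^{4,+}_{loc}(B^X_1)$ with bounded fourth derivative satisfies $\sup_{B^X_1} \Vert D^3 g - D^3 F \Vert \geq c_0$.
\end{theorem}
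\begin{proof}
Since $D^4 g$ is bounded on a ball, so are the lower derivatives, and the preceding results apply. We claim that $B^H_{1/2}$ is good. Otherwise, put $x_0 := 0$ and $r_n := 2^{-n-1}$. Proposition~\ref{prop:global} inductively provides points $x_{n+1} \in B^H_{r_n}(x_n)$ such that no ball $B^H_{r_n}(x_n)$ is good; note that the balls $B^H_{2r_n}(x_n)$ are decreasing. The points converge to some $x_\infty$ with $\Vert x_\infty \Vert \leq \Vert x_1 \Vert + 1/2 < 1$. As $D^4 g$ is uniformly continuous near $(x_\infty,0)$, Lemma~\ref{lem:MA}~\ref{it:local} shows that $B^H_{r_n}(x_n)$ is good for large $n$, a contradiction.

Now let $z$ be the state with $x = 0$ and $J = \emptyset$, and put $A(p) := A_z((1/4,p))$. We have just shown that $\Delta^3 A(0) = 0$. Define $A^F(p)$ by the same formula with $F$ in place of $g$. Since $\frac{1}{2} D^2 F(x,0)[e_\omega,e_\omega] = \cos \langle \xi_\omega,x \rangle$, we have
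\[
A^F(p) = -\E \sin\Big( \frac{p+\tau_1}{4} \Big) = -4 \sin(1/4) \sin(p/4),
\]
so that $\vert \Delta^3 A^F(0) \vert = 32 \sin(1/4) \sin^3(1/8) \cos(3/8) > 0$.

As in the proof of Lemma~\ref{lem:MA}~\ref{it:der}, the expectations defining $A(p)$ and $A^F(p)$ are derivatives at $t=0$ of those for the word $(1/4,p)(t,1)$. We apply \eqref{eq:m1} with $l=1$ to the $C^3$-function $g-F$, and \eqref{eq:psi} to this word. This gives
\[
\vert A(p) - A^F(p) \vert \leq C \sup_{B^X_1} \Vert D^3 g - D^3 F \Vert, \qquad p = 0,1,2,3,
\]
with an absolute constant $C$. Taking third differences completes the proof.
\end{proof}

\section{Failure of Whitney's approximation theorem}\label{sec:main}

For comparison, we first record what is known on the space $X$ at low orders.

\subsection{Orders zero and one}

By Lemma~\ref{lem:X}, the following result applies to $X$. It is not used in our proofs.

\begin{theorem}[Kurzweil \cite{kurzweil54} for $k=0$, Wang {\cite[Theorem~1.3]{wang26}} for $k=1$]
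On a Banach space with a separating polynomial and an unconditional basis, let $f$ be a $C^k$-function with $k \in \{0,1\}$, and let $\varepsilon$ be continuous and positive. Then there is a real-analytic function $g$ satisfying \eqref{eq:fine}.
\end{theorem}

\subsection{Order four}

We now regularize the network without leaving the neighborhood given by Theorem~\ref{thm:obstruction}.

\begin{theorem}[Failure of Whitney approximation on $C^4_b(X)$]\label{thm:main}
There exist a closed subspace $X$ of $L^4([0,1])$ with an unconditional basis, a real-valued function $f \in C^4_b(X)$, and a constant $c > 0$ such that
\[
\Vert f - g \Vert_{C^4(B^X_1)} \geq c \qquad \text{for all } g \in C^{4,+}_{loc}(B^X_1).
\]
In particular, $X$ has a separating polynomial, but no real-analytic function and no $C^5$-function satisfies \eqref{eq:fine} with $k=4$ and $\varepsilon = c/2$.
\end{theorem}
\begin{proof}
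Let $X$ be the space of Definition~\ref{def:X}, and put $c := c_0/2$. By Proposition~\ref{prop:F} and Theorem~\ref{thm:reg} with $k=4$, there is some $f_0 \in C^4(X)$ with bounded fourth derivative and $\Vert f_0 - F \Vert_{C^3(X)} \leq c$. The function $f := \chi(\Vert \cdot \Vert^4/2) f_0$ belongs to $C^4_b(X)$ and agrees with $f_0$ on $B^X_1$.

Suppose that $g \in C^{4,+}_{loc}(B^X_1)$ satisfies $\Vert f-g \Vert_{C^4(B^X_1)} < c$. Then $D^4 g$ is bounded and $\sup_{B^X_1} \Vert D^3 g - D^3 F \Vert < 2c = c_0$, which contradicts Theorem~\ref{thm:obstruction}.
\end{proof}

\begin{corollary}
There is a dense $G_\delta$-subset of $C^4_b(X)$ whose elements $f$ satisfy
\[
\inf\big\{ \Vert f-g \Vert_{C^4(U)}: g \in C^{4,+}_{loc}(U) \big\} > 0 \qquad \text{for every non-empty open set } U \subseteq X.
\]
\end{corollary}
\begin{proof}
For a ball $U$, the functions $f \in C^4_b(X)$ for which the infimum vanishes form a closed vector subspace. By Theorem~\ref{thm:main} and an affine change of variables, this subspace is proper and hence nowhere dense. We apply Baire's theorem to a countable base of balls.
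\end{proof}

\begin{remark}
Theorem~\ref{thm:obstruction} also shows that Theorem~\ref{thm:reg} is sharp for $k=4$. The fourth derivative of the approximants can be made bounded and continuous, but in general not bounded and locally uniformly continuous.
\end{remark}

\appendix

\section{Proof of results in Section~\ref{sec:space}}\label{app:frames}

We use the following bound from \cite[Theorem~4.4.5]{vershynin18}. If an $i \times n$ matrix has independent symmetric entries in $\{-1,1\}$, then for every $t>0$ its operator norm is at most $C(\sqrt{i}+\sqrt{n}+t)$ with probability at least $1-2e^{-t^2}$.

\begin{proof}[Proof of Lemma~\ref{lem:frames}]
Put $N := n^2$ and choose $\xi_1,\ldots,\xi_N$ independently and uniformly in $\{-1,1\}^n$. For each $i = 1,\ldots,N$, we apply the bound with $t^2 := 3i \log(eN/i)$ to each of the at most $(eN/i)^i$ matrices formed by $i$ of these vectors. The total probability of failure is at most $2 \sum_{i \geq 1} e^{-2i} < 1$. Hence there are vectors $\xi_c$ and an absolute constant $C_3 \geq 1$ with the following property. For every unit vector $h$, the decreasing rearrangement $s_1 \geq \ldots \geq s_N$ of the numbers $\vert \langle \xi_c,h \rangle \vert$ satisfies
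\[
s_1^2 + \ldots + s_i^2 \leq C_3 \big( n + i \log(eN/i) \big), \qquad i = 1,\ldots,N.
\]
Let $i_0$ be the largest $i \leq N$ with $i \log(eN/i) \leq n$, and let $i_0 := 0$ if there is none. Then $\sum_{i \leq i_0} s_i^2 \leq 2 C_3 n$, while $s_i^2 \leq 2 C_3 \log(eN/i)$ for $i > i_0$. In the rearranged order, we put
\[
P_i := s_i 1_{\{i \leq i_0\}}, \qquad G_i := \big( 2 C_3 \log(eN/i) \big)^{1/2} \geq 1.
\]
Since $\sum_i G_i^6 \leq 8 C_3^3 N \int_0^1 \log^3(e/t) \, dt$, these numbers have the required properties.
\end{proof}

\end{document}
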